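\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pint}{P_{\mathrm{int}}}

\begin{document}

\title{\bf Hyperelliptic skeletons and Newton polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth tropical plane curve determines both a metric graph, its skeleton, and a lattice polygon, its Newton polygon. Morrison proved that when the skeleton is hyperelliptic, the interior lattice points of the polygon lie on a line. We give a short proof that needs no classification of graphs or of their planar embeddings. The hyperelliptic involution reflects every cycle of the skeleton, and one linear identity shows that this is impossible at a suitable vertex of a two-dimensional interior polygon.
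\end{abstract}

\maketitle

\section{Introduction}

A tropical curve may be studied intrinsically, as a metric graph, or through an embedding, as a polyhedral complex. A smooth tropical plane curve $C$ offers both points of view. It is dual to a unimodular triangulation of its Newton polygon $P$, and it retracts onto a metric graph $G$, its \emph{skeleton}. The genus $g$ of $G$ is the number of interior lattice points of $P$. We assume throughout that $g\geq 2$.

Each point of view has its own notion of hyperellipticity. The graph $G$ is \emph{hyperelliptic} if it carries a divisor of degree $2$ and rank $1$. The polygon $P$ is \emph{hyperelliptic} if the convex hull $\Pint$ of its interior lattice points is a segment. Hyperelliptic polygons produce hyperelliptic skeletons, and the main theorem of Morrison's paper \cite{Mor} is the converse.

\begin{theorem}[{\cite[Theorem 1.1]{Mor}}]\label{thm:main}
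Let $C$ be a smooth tropical plane curve with skeleton $G$ and Newton polygon $P$. If $G$ is hyperelliptic, then so is $P$.
\end{theorem}

For quartics this is due to Baker, Len, Morrison, Pflueger and Ren \cite[Theorem 4.3]{BLMPR}. In general, it says that within the moduli space of tropical plane curves of \cite{BJMS}, before closures are taken, the hyperelliptic graphs are those coming from hyperelliptic polygons. It is also the first nontrivial case of the conjecture that $P$ determines the gonality of $G$ \cite[Conjecture 1.1]{LMNW}.

The only earlier proof we know is the one in \cite{Mor}. It first shows that $G$ is a chain of cycles. This step combines Chan's classification of trivalent $2$-edge-connected hyperelliptic graphs \cite[Theorem 4.9]{Chan}, the exclusion of sprawling graphs \cite[Proposition 4.1]{CDMY}, and a theory of crowded graphs, which concerns all planar embeddings of a graph. It then analyzes the triangulation in coordinates near a bend of the chain, and finds two arcs of a cycle that have different lengths. That analysis is written out when no bridge meets the cycle, the other cases being described as similar.

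We keep the idea, from \cite[Theorem 4.3]{BLMPR} and \cite[Proposition 5.1]{Mor}, of comparing two arcs of a cycle. Two changes shorten the proof. First, we replace the reduction to chains by the fact that a reflection of a circle has only two fixed points. Second, we compare the arcs at a \emph{vertex of $\Pint$}. There the difference of their lengths is a sum of visibly nonnegative terms, with or without bridges. Besides tropical duality and Pick's theorem, we quote only the equivalence of the usual definitions of a hyperelliptic graph.

In Section \ref{sec:background} we fix notation and prove two standard lemmas. In Section \ref{sec:combinatorial} we define a connected graph on the interior lattice points of $P$, and show that its valences are at most two when $G$ is hyperelliptic. In Section \ref{sec:metric} we compare the two arcs and deduce Theorem \ref{thm:main}.

\section{Background and definitions}\label{sec:background}

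We treat metric graphs first, then plane curves, and finally polygons.

A metric graph $G$ of genus at least $2$ with no points of valence $1$ is hyperelliptic if and only if it has an isometric involution $\iota$ such that the topological quotient $G/\iota$ is a tree. This is \cite[Theorem 1.3]{Chan}, in the formulation of \cite[\S 3.1]{KY}. Chan's theorem also gives the equivalence with the definition by harmonic morphisms used in \cite{Mor}. We call $\iota$ a \emph{hyperelliptic involution}.

A \emph{cycle} is an embedded circle. The next lemma is a form of the familiar fact that $\iota$ acts by $-1$ on homology; compare \cite[\S 5]{BN}.

\begin{lemma}\label{lem:reflection}
A hyperelliptic involution maps each cycle of $G$ to itself by a reflection.
\end{lemma}

\begin{proof}
Subdivide each edge of $G$ at its midpoint, so that $\iota$ flips no edge. The edges of $G/\iota$ are then the orbits $\{e,\iota(e)\}$. An oriented cycle $\gamma$ projects to a closed walk in this tree, and such a walk crosses each edge equally often in the two directions. So for each edge $e$ of $\gamma$, another edge of $\gamma$ has the same image with the opposite direction. That edge can only be $\iota(e)$. Thus $\iota$ restricts to an orientation-reversing isometry of the circle $\gamma$, which is a reflection.
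\end{proof}

Now let $C$ be a smooth tropical plane curve, in the min-plus convention. It is dual to a triangulation $\Delta$ of $P$ by lattice triangles of area $\frac12$. Vertices of $C$ correspond to triangles, edges and rays of $C$ to edges of $\Delta$, and components of $\mathbb{R}^2\setminus C$ to lattice points of $P$ \cite{MS}. We measure edges of $C$ by lattice length. The skeleton $G$ is the smallest subgraph onto which $C$ deformation retracts.

The region dual to an interior lattice point $p$ is a convex polygon, whose boundary is a cycle $\gamma_p\subset G$. By a \emph{face} of $\gamma_p$ we mean a side or a corner of this polygon. Let $N(p)$ be the set of lattice points joined to $p$ by an edge of $\Delta$. For each $a\in N(p)$ there is one side, with primitive inward normal $a-p$ and lattice length $\ell_a>0$. For each triangle $pbc$ of $\Delta$ there is one corner, whose inward normals are the positive combinations of $b-p$ and $c-p$. The sides close up, so after a quarter turn we obtain
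\begin{equation}\label{eq:closing}
\sum_{a\in N(p)}\ell_a\,(a-p)=0.
\end{equation}

We will use the convexity of $P$ in the following form: a convex combination of points of $P$ that gives positive weight to an interior point is itself interior. One consequence is a well-known bound of Koelman \cite[\S 2.2]{Koe}; see also \cite{HS}.

\begin{lemma}\label{lem:koelman}
Suppose $\Pint$ is two-dimensional. Let $u\colon\mathbb{Z}^2\to\mathbb{Z}$ be a surjective affine function that is nonnegative on $\Pint$ and vanishes on one of its edges. Then $u(a)\geq -1$ for every lattice point $a$ of $P$.
\end{lemma}

\begin{proof}
Take consecutive lattice points $p,p'$ on that edge. If $u(a)\leq-2$, the triangle $pp'a$ has area at least $1$, so by Pick's theorem it contains a fourth lattice point $x$. Since $x\neq a$, the point $x$ is interior to $P$, so $u(x)\geq0$. But $x$ is not on the segment $pp'$, so $u(x)<0$.
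\end{proof}

\section{Combinatorial obstructions}\label{sec:combinatorial}

In this section we record how the cycles $\gamma_p$ are attached to one another. A \emph{chord} is an edge of $\Delta$ that has both endpoints on $\partial P$ but is not contained in $\partial P$. Chords are dual to bridges, as in \cite{CDJMS,JT}. The following observation also appears in \cite[\S 3]{JT}.

\begin{lemma}\label{lem:cone}
Let $abc$ be a triangle of $\Delta$ such that $bc$ is a chord, and let $q$ be an interior lattice point on the opposite side of $bc$ from $a$. Then $q-a=s(b-a)+t(c-a)$ with $s,t>0$.
\end{lemma}

\begin{proof}
The segment $aq$ crosses the line through $b$ and $c$ at an interior point of $P$. Since $b,c\in\partial P$, this point is strictly between $b$ and $c$.
\end{proof}

\begin{definition}
Distinct interior lattice points $p$ and $q$ are \emph{linked} if either
\begin{itemize}
\item[(i)] $pq$ is an edge of $\Delta$, or
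\item[(ii)] $\Delta$ has triangles $pbc$ and $qbc$, where $bc$ is a chord.
\end{itemize}
The \emph{gate} $F_{pq}$ is the side of $\gamma_p$ dual to $pq$ in case (i), and the corner of $\gamma_p$ dual to $pbc$ in case (ii).
\end{definition}

For fixed $p$, different points $q$ have different gates. Moreover, $F_{pq}$ is always the face of $\gamma_p$ with inward normal $q-p$; in case (ii) this is Lemma \ref{lem:cone}.

The next lemma takes the place of the sprawling obstruction of \cite{CDMY}.

\begin{lemma}\label{lem:connected}
Any two interior lattice points $p,q$ are connected by a sequence of links.
\end{lemma}

\begin{proof}
We may assume that the segment $pq$ contains no other lattice point and is not an edge of $\Delta$. It then runs through triangles $T_0\ni p,\ T_1,\ \ldots,\ T_n\ni q$ of $\Delta$, passing from each to the next through the relative interior of their common edge.

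We claim that each $T_i$ has a vertex interior to $P$. Otherwise $0<i<n$, and we may write $T_i=abc$, where $pq$ enters through the chord $ac$ and leaves through the chord $bc$. Let $h$ be the affine function with $h(a)=h(b)=0$ and $h(c)=1$. It takes integer values on $\mathbb{Z}^2$, since $T_i$ has area $\frac12$. Lemma \ref{lem:cone}, applied to each of the two chords, gives $h(p)>0$ and $h(q)>0$. Hence $h\geq1$ on all of $pq$. But $h<1$ where $pq$ crosses $bc$. This proves the claim.

Choose such a vertex $p_i$ of each $T_i$, with $p_0=p$ and $p_n=q$. If the edge $T_i\cap T_{i+1}$ is a chord, then $p_i$ and $p_{i+1}$ are linked. If not, that edge has an endpoint interior to $P$, which is equal or linked to each of $p_i$ and $p_{i+1}$.
\end{proof}

Deleting two gates from $\gamma_p$ leaves two arcs, which we allow to be empty. We call them the \emph{arcs between the gates}.

\begin{proposition}\label{prop:equal}
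If $G$ is hyperelliptic, then each interior lattice point $p$ is linked to at most two others. If $p$ is linked to two, the arcs between the two gates have equal length.
\end{proposition}

\begin{proof}
The gate $F_{pq}$ is the set of points of $\gamma_p$ nearest to $\gamma_q$ in $G$. Indeed, in case (i) it is $\gamma_p\cap\gamma_q$. In case (ii) the chord $bc$ separates $p$ from $q$ in $P$, so every path from $\gamma_p$ to $\gamma_q$ uses the edge dual to $bc$, and therefore passes through its endpoint $F_{pq}$.

By Lemma \ref{lem:reflection}, the isometry $\iota$ preserves $\gamma_p$ and $\gamma_q$. So it preserves $F_{pq}$ and fixes its midpoint, where a corner is its own midpoint. Different faces have different midpoints, and the reflection $\iota|_{\gamma_p}$ has only two fixed points. Hence $\gamma_p$ has at most two gates. If it has two, then $\iota$ exchanges the halves of $\gamma_p$ bounded by their midpoints, and so exchanges the arcs between the gates.
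\end{proof}

\section{Metric obstructions}\label{sec:metric}

It remains to see that the equality in Proposition \ref{prop:equal} cannot hold at a vertex of the interior polygon.

\begin{proposition}\label{prop:unequal}
Suppose that $\Pint$ is two-dimensional, and that a vertex $p$ of $\Pint$ is linked to two points $q$ and $r$. Then the arcs between $F_{pq}$ and $F_{pr}$ have different lengths.
\end{proposition}

\begin{proof}
Translate so that $p=0$. The vectors $q$ and $r$ do not point in the same direction, because their gates differ. They do not point in opposite directions, because $0$ is a vertex of $\Pint$. So they are linearly independent. Partition $N(p)$ into
\[
A=N(p)\cap\{sq+tr : s,t>0\},\qquad D=N(p)\cap\{q,r\},\qquad B=N(p)\setminus(A\cup D).
\]
The faces of a convex polygon occur in the cyclic order of their normals, and the gates have normals $q$ and $r$. So $A$ indexes the sides of one arc, and $B$ those of the other. The two lengths are $L_A=\sum_{a\in A}\ell_a$ and $L_B=\sum_{a\in B}\ell_a$.

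Let $u$ and $v$ be the linear functions of Lemma \ref{lem:koelman} for the two edges of $\Pint$ at $0$. Applying $u$ to \eqref{eq:closing} gives $\sum_{a}\ell_a u(a)=0$, and therefore
\begin{equation}\label{eq:key}
L_B-L_A=\sum_{a\in A}\ell_a\bigl(u(a)-1\bigr)+\sum_{a\in B}\ell_a\bigl(u(a)+1\bigr)+\sum_{a\in D}\ell_a\,u(a).
\end{equation}
Since $u(q)$ and $u(r)$ are nonnegative and not both zero, we have $u\geq0$ on $D$ and, by integrality, $u\geq1$ on $A$. By Lemma \ref{lem:koelman} we have $u\geq-1$ on $B$. So every term on the right of \eqref{eq:key} is nonnegative.

If $L_A=L_B$, then every term vanishes, and $u$ equals $1$ on $A$, $-1$ on $B$, and $0$ on $D$. The same holds for $v$. Since $N(p)$ spans $\mathbb{R}^2$, it follows that $u=v$. This is impossible, because $u$ and $v$ vanish on different lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $G$ is hyperelliptic and $\Pint$ is two-dimensional. By Lemma \ref{lem:connected} and Proposition \ref{prop:equal}, the links form a connected graph on the interior lattice points with all valences at most two. This graph is a path or a cycle, so at most two of its points have valence less than two. Since $\Pint$ has at least three vertices, one of them is linked to two points. The arcs between its gates have equal lengths by Proposition \ref{prop:equal}, and different lengths by Proposition \ref{prop:unequal}. This contradiction shows that $\Pint$ is a segment.
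\end{proof}

\end{document}
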